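\documentclass[a4paper,11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\calE}{\mathcal E}
\newcommand{\calS}{\mathcal S}
\newcommand{\calH}{\mathcal H}
\newcommand{\mfD}{\mathfrak D}
\newcommand{\mfK}{\mathfrak K}
\newcommand{\mob}{\mathsf m}
\newcommand{\rmL}{\mathrm L}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmC}{\mathrm C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\DIV}{div}
\newcommand{\STEP}[1]{\par\smallskip\noindent\underline{\itshape Step #1}\ }

\begin{document}

\title{From formal gradient structures to the energy-dissipation principle:\\
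a sharp threshold for nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\tableofcontents}

\begin{abstract}
Every mobility $u^\beta$ with $\beta\ge0$ and every energy density with
$E''(u)=u^{p-2}$ define a formal gradient structure for a diffusion equation of
porous-medium type. We determine all of these structures that satisfy the
energy-dissipation principle. On the torus of dimension $d\ge2$ the principle,
and the chain rule behind it, hold if and only if $\beta=0$ or
$p\ge\min\{1,\,1-\frac1d+\frac12(1{-}\beta)_+\}$.

On and above the threshold we prove the chain rule without any convexity of the
dissipation. Below it, any two smooth positive densities of equal mass can be
joined with arbitrarily small dissipation, and the energy-dissipation balance has
solutions that do not solve the equation. For the linear heat equation this
singles out the entropies $u^p$ with $p\ge1-1/d$ and excludes $\log u$.
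\end{abstract}

\section{Introduction}

Since the works \cite{Bre71,JKO98,Ott01} it has been known that one diffusion
equation can be a gradient flow in many ways. A free energy and a dual dissipation
potential of the form
\[
\calE(u)=\int_{\T^d}E(u)\dd x \quad\text{and}\quad
\mathcal R^*(u,\xi)=\frac12\int_{\T^d}\mob(u)|\nabla\xi|^2\dd x
\]
on the torus $\T^d=(\R/\mathbb Z)^d$ formally generate the equation
\begin{equation}\label{eq:PDE}
\partial_tu+\DIV J=0,\qquad J=-\mob(u)\nabla E'(u).
\end{equation}
For $\mob(u)=u^\beta$ and $E''(u)=u^{p-2}$ this reads
$\partial_tu=\DIV(u^{\alpha-1}\nabla u)$ with $\alpha=\beta+p-1$. Each equation
thus corresponds to a line in the $(\beta,p)$ plane. Frenzel and Mielke
\cite{FrM26} survey this plane. They show that different points on one line lead
to different kinetic relations in the limit of a thin membrane, so the choice of
the point has physical consequences.

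A gradient structure is used in analysis mainly through the
\emph{energy-dissipation principle} (EDP). It asserts that the solutions of
\eqref{eq:PDE} are exactly those solutions of the continuity equation that satisfy
the balance
\begin{equation}\label{eq:EDB}
\calE(u(T))+\mfD(u,J)=\calE(u(0)),\qquad
\mfD(u,J)=\int_0^T\!\!\int_{\T^d}\Big(\frac{|J|^2}{2\mob(u)}
+\frac{\mob(u)}2|\nabla E'(u)|^2\Big)\dd x\dd t .
\end{equation}
This is how one identifies the limit equation in evolutionary
$\Gamma$-convergence \cite{SaS04} and in EDP-convergence \cite{LM17,FrM26}. The
principle rests on the chain rule for $t\mapsto\calE(u(t))$ along \emph{all} curves
with $\mfD<\infty$. For the membrane limit, this chain rule is a hypothesis in
\cite[Sec.\,2.6]{FrM26}. The problem of finding minimal conditions for a chain rule
is raised in \cite[Sec.\,4.2.1]{KJZ19}.

Most known cases rely on convexity. For $\beta=0$ the energy is a convex functional
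on the Hilbert space $\rmH^{-1}$, see \cite{Bre71}. For $\beta=1$ it is
geodesically convex under McCann's condition $p\ge1-1/d$ \cite{McC97}, and the
theory of \cite{AGS05} applies. Concave mobilities are treated in
\cite{DNS09,CL10}. For $\beta\in[0,1]$ and $2p+\beta\in[3,4]$ the functional
$\mfD$ is convex, so that one can mollify. For $\beta>1$ these tools are not
available. The line $p=1$ was settled by Fehrman and Gess \cite{FeG23} and by Gess
and Heydecker \cite{GeH25}, using kinetic solutions of the skeleton equation and
large deviations. See \cite{FGH25} for more general zero-range nonlinearities and
\cite[Thm.\,2.3]{HMS26} for the use of this chain rule in EDP-convergence. Heat
conduction requires $p<1$, and the point $(\beta,p)=(2,0)$ was derived from
one-dimensional stochastic models in \cite{PRV14}. For one of these, the
Kipnis--Marchioro--Presutti process, Heydecker \cite{Hey26} recently found
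pathological trajectories of finite large-deviation rate when $d\ge2$. That work is
the closest precursor of our negative results.

Our main result, Theorem \ref{th:Main}, decides the question for all
$\beta\ge0$, $p\in\R$, and $d\ge2$. The chain rule and the EDP hold if and only if
\begin{equation}\label{eq:pstar}
\beta=0\qquad\text{or}\qquad
p\ \ge\ p_*(\beta):=\min\Big\{1,\ 1-\frac1d+\frac{(1{-}\beta)_+}2\Big\},
\end{equation}
see Figure \ref{fig}. Thus McCann's exponent is the sharp threshold for every
$\beta\ge1$, although geodesic convexity plays no role in the proof. The Boltzmann
entropy is admissible for every $\beta$, and it is critical for
$0<\beta\le1-2/d$. For $d=1$ we show that the whole quadrant $\beta,p\ge0$ is
admissible.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.5]
\fill[green!15] (0,1)--(0.333,1)--(1,0.667)--(3,0.667)--(3,1.7)--(0,1.7)--cycle;
\fill[black!15] (0,1)--(0.333,1)--(1,0.667)--(3,0.667)--(3,-0.3)--(0,-0.3)--cycle;
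\draw[->] (0,0)--(3.15,0) node[right]{$\beta$};
\draw[->] (0,-0.3)--(0,1.85) node[above]{$p$};
\draw[ultra thick,green!50!black] (0,-0.3)--(0,1.7);
\draw[ultra thick,green!50!black] (0,1)--(0.333,1)--(1,0.667)--(3,0.667);
\draw[dashed] (0.333,1)--(3,1) node[right]{\small Boltzmann};
\draw[dashed] (1,-0.3)--(1,1.7) node[above]{\small $\beta=1$};
\draw[red] (0.3,1.7)--(2.3,-0.3) node[below]{\small $\alpha=1$};
\fill[red] (2,0) circle (0.025) node[above right]{\small $(2,0)$};
\node[left] at (0,1) {\small $1$};
\node[left] at (0,0.667) {\small $1{-}\frac1d$};
\node at (2,1.35) {EDP holds};
\node at (0.5,0.35) {\small fails (N2)};
\node at (2.4,0.4) {\small fails (N1)};
\end{tikzpicture}
\caption{The threshold for $d=3$. Its corners are $(1{-}\frac2d,1)$ and
$(1,1{-}\frac1d)$. The thick lines belong to the admissible set.}
\label{fig}
\end{figure}

A heuristic explains the shape of the threshold. Set $q=p+\beta/2-1$ and consider a
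droplet of radius $r$, height $U\gg1$, and fixed mass $Ur^d$. At the optimal speed,
moving it costs $U^pr^{d-1}$ per unit length. This tends to $0$ with $r$ exactly if
$p<1-1/d$. Keeping it at rest costs $U^{2q}r^{d-2}$ per unit time, which tends to
$0$ exactly if $2q<1-2/d$. Finally, deforming it costs $U^{p-1}$ per unit mass,
which is small exactly if $p<1$. The first effect allows free transport of mass.
The other two together allow free storage of mass that is drained through a
hypersurface. We show that each of the two mechanisms destroys the chain rule, and
that there is no other obstruction.

For the positive part we follow the renormalization strategy of \cite{DiL89}, as
does \cite{FeG23}: we regularize truncated energies and never mollify $\mfD$. The
new ingredient is a weighted $\rmH^1$ bound for the regularized chemical potential,
which remains true at the critical exponents.

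Section \ref{se:Results} contains the setting and the precise statements, including
the chain rule across a membrane. The weighted bound is derived in Section
\ref{se:Apriori} and applied in Section \ref{se:Chain}. The counterexamples are
constructed in Section \ref{se:Counter}.

\section{The chain-rule problem and the main results}\label{se:Results}

\subsection{Curves, energy, and dissipation}

Throughout, $\mob\in\rmC^0([0,\infty[)$ is positive on $]0,\infty[$, and
$E\in\rmC^2(]0,\infty[)$ satisfies $E''>0$ and $E(1)=E'(1)=0$. We set
$E(0)=E(0^+)\in{]0,\infty]}$. The \emph{power-law case} is
\begin{equation}\label{eq:power}
\mob(r)=r^\beta,\quad E''(r)=r^{p-2},\qquad\text{where }\beta\ge0,\ p\in\R,
\text{ and } q:=p+\tfrac\beta2-1 .
\end{equation}
In this case $\mob(u)|\nabla E'(u)|^2=u^{2q-2}|\nabla u|^2$.

A \emph{curve} on $[0,T]$ is a distributional solution
$(u,J)\in\rmL^1(]0,T[{\times}\T^d)$ of $\partial_tu+\DIV J=0$ with $u\ge0$. We
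always take the representative of $t\mapsto u(t)$ that is weak* continuous in the
space of measures. It may have a singular part for a null set of times, so we use
the usual extension
\[
\calE(u\dd x+\mu^{\rm s})=\int_{\T^d}E(u)\dd x+E'(\infty)\,\mu^{\rm s}(\T^d).
\]
We put $\mfD(u,J)=\infty$ unless all truncations $\min\{\max\{u,k\},K\}$ with
$0<k<K$ lie in $\rmL^2(0,T;\rmH^1(\T^d))$. If they do, they define $\nabla u$ a.e.\
on $\{u>0\}$. We then set $\nabla E'(u)=E''(u)\nabla u$ on $\{u>0\}$ and
$\nabla E'(u)=0$ on $\{u=0\}$, and define $\mfD$ by \eqref{eq:EDB}. Where
$\mob(u)=0$, the quotient $|J|^2/\mob(u)$ is $0$ for $J=0$ and $\infty$ otherwise.
For $q>0$ the second term is the familiar $\frac1{2q^2}|\nabla u^q|^2$. We write
$\mfD_{[s,t]}$ for the dissipation on a subinterval. A curve with $\mfD<\infty$ is
a \emph{weak solution} if $J=-\mob(u)\nabla E'(u)$ a.e.

\subsection{Statement of the results}

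For $d\ge2$ we call $(\beta,p)$ \emph{admissible} if \eqref{eq:pstar} holds. For
$d=1$ we call it admissible if $p\ge0$.

\begin{theorem}[Sharp range of the EDP]\label{th:Main}
Let $d\ge2$ and assume \eqref{eq:power}. The following statements are equivalent,
where $T>0$ is arbitrary in {\upshape(b)--(d)}.
\begin{itemize}
\item[\upshape(a)] The pair $(\beta,p)$ is admissible.
\item[\upshape(b)] Every curve with $\calE(u(0))+\mfD(u,J)<\infty$ satisfies the
chain rule
\begin{equation}\label{eq:CR}
\calE(u(t))-\calE(u(s))=\int_s^t\!\!\int_{\T^d}\nabla E'(u)\cdot J\dd x\dd\tau
\qquad\text{for all }0\le s<t\le T.
\end{equation}
\item[\upshape(c)] Every curve with $\sup_t\calE(u(t))<\infty$ satisfies
$\calE(u(T))+\mfD(u,J)\ge\calE(u(0))$.
\item[\upshape(d)] A curve with $\calE(u(0))+\mfD(u,J)<\infty$ satisfies the
balance \eqref{eq:EDB} if and only if it is a weak solution.
\end{itemize}
For $d=1$, statements {\upshape(b)--(d)} hold for all $\beta,p\ge0$.
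\end{theorem}

The positive part needs only one-sided bounds at large densities. No convexity or
monotonicity of $\mob$ is required, and there is no further condition near $u=0$.

\begin{theorem}[Chain rule]\label{th:Chain}
Let $d\ge1$, let $(\beta,p)$ be admissible, and set $q=p+\beta/2-1$. Assume
\begin{equation}\label{eq:growth}
\exists\,C>0\ \forall\,r\ge1:\qquad
\mob(r)\le Cr^\beta\quad\text{and}\quad\sqrt{\mob(r)}\,E''(r)\ge r^{q-1}/C .
\end{equation}
Then \eqref{eq:CR} holds for every curve with $\calE(u(0))+\mfD(u,J)<\infty$.
\end{theorem}

Below the threshold the dissipation does not even separate smooth states.

\begin{theorem}[Collapse of the dissipation]\label{th:Collapse}
Let $d\ge2$, assume \eqref{eq:power}, and let $(\beta,p)$ be non-admissible. Let
$u^0,u^1\in\rmC^\infty(\T^d)$ be positive and of equal mass. For every $\eta>0$
there exist $T>0$ and a curve on $[0,T]$ with
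\[
u(0)=u^0,\qquad u(T)=u^1,\qquad \sup\nolimits_t\calE(u(t))<\infty,\qquad
\mfD(u,J)<\eta .
\]
\end{theorem}

One may hope to rescue the EDP by requiring continuity in $\rmL^1$, absolute
continuity of the energy, and the balance on all subintervals. The next result
shows that this fails in a range which contains $(\beta,p)=(2,0)$ for all $d\ge3$.

\begin{theorem}[Spurious solutions of the local balance]\label{th:Spurious}
Let $d\ge3$ and assume \eqref{eq:power} with $\beta>1$ and $2p+\beta<3-2/d$. There
is a curve with $1\le u\in\rmC^0([0,T];\rmL^1(\T^d))$ such that
$t\mapsto\calE(u(t))$ is Lipschitz continuous and
\[
\calE(u(t))+\mfD_{[s,t]}(u,J)=\calE(u(s))\qquad\text{for all }0\le s<t\le T,
\]
but which is not a weak solution. If $\beta+p=2$, then $u$ is not a distributional
solution of the heat equation.
\end{theorem}

We do not determine the exact range in which this local form of the EDP fails, and
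we do not treat $d=1$ with $p<0$.

For the proofs we split the parameter range. Every admissible pair satisfies at
least one of
\begin{align*}
&\text{(A1)}\quad 2q+\tfrac2d\ge\beta,\ \text{ and also }\
2q+\tfrac2d\ge1\text{ if }d\ge2;\\
&\text{(A2)}\quad \beta=0,\ \text{ or }\ \beta\le1\le p .
\end{align*}
For $d\ge2$ every non-admissible pair satisfies one of
\begin{align*}
&\text{(N1)}\quad \beta>1\ \text{ and }\ p<1-\tfrac1d;\\
&\text{(N2)}\quad 0<\beta\le1,\quad p<1,\ \text{ and }\ 2q<1-\tfrac2d .
\end{align*}

\subsection{Proof of Theorem \ref{th:Main}}

\begin{proof}
Theorem \ref{th:Chain} gives (a)$\Rightarrow$(b) for all $d\ge1$. By (b), every
curve with finite initial energy and finite dissipation satisfies
\[
\calE(u(T))+\mfD(u,J)-\calE(u(0))
=\int_0^T\!\!\int_{\T^d}\frac{|J+\mob(u)\nabla E'(u)|^2}{2\mob(u)}\dd x\dd t .
\]
This implies (c) and (d).

Now suppose that (a) fails. Let $u^0$ be smooth, positive, and non-constant, and
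let $u^1$ be its mean value. Theorem \ref{th:Collapse} with
$\eta=\calE(u^0)-\calE(u^1)>0$ gives a curve that violates (c). Next, let this
curve first rest at $u^0$ with $J=0$. The rest adds a positive multiple of its
duration to $\mfD$, so for one positive duration \eqref{eq:EDB} holds. Since $u^0$
is not a steady state, (d) fails too.
\end{proof}

\subsection{Heterogeneous media and membranes}

Finiteness of $\mfD$ is not affected if the mobility is multiplied by a measurable
coefficient $A(x)$ that is bounded from above and away from $0$. The identity
\eqref{eq:CR} does not contain $A$, so Theorem \ref{th:Chain} covers such media.
Our proof also allows for a membrane.

Let $\mathscr D^-={]{-}1,0[}\times\T^{d-1}$, $\mathscr D^+={]0,1[}\times\T^{d-1}$,
and $\Sigma=\{x_1=0\}$. A curve now has an additional membrane flux
$\kappa\in\rmL^1(]0,T[{\times}\Sigma)$ and satisfies
\[
\frac{\rm d}{{\rm d}t}\int_{\mathscr D^\pm}\phi\,u\dd x
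=\int_{\mathscr D^\pm}\nabla\phi\cdot J\dd x\pm\int_\Sigma\kappa\,\phi\dd\calH^{d-1}
\qquad\text{for all }\phi\in\rmC^1(\overline{\mathscr D^\pm}).
\]
Assume \eqref{eq:power} with $q>0$, so that finite bulk dissipation provides traces
$u_\pm$ on $\Sigma$. For $A_\pm,b>0$, the effective functional of \cite{FrM26},
written in dimension $d$, is
\begin{align*}
\mfD_0&=\sum_\pm\int_0^T\!\!\int_{\mathscr D^\pm}\Big(\frac{|J|^2}{2A_\pm\mob(u)}
+\frac{A_\pm\mob(u)}2|\nabla E'(u)|^2\Big)
+\int_0^T\!\!\int_\Sigma b\,\overline M(u_-,u_+,\kappa/b),\\
\overline M(u_-,u_+,\kappa)&=\inf_w\int_0^1\Big(\frac{\kappa^2}{2\mob(w)}
+\frac{\mob(w)}2|\partial_yE'(w)|^2\Big)\dd y .
\end{align*}
The infimum runs over $0\le w\in\mathrm W^{1,1}(0,1)$ with $w(0)=u_-$ and
$w(1)=u_+$.

\begin{corollary}[Chain-rule inequality across a membrane]\label{co:Memb}
Let $d\ge1$ and let $(\beta,p)$ be admissible with $q>0$. If
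$\calE(u(0))+\mfD_0<\infty$, then $t\mapsto\calE(u(t))$ is absolutely continuous
and $|\calE(u(T))-\calE(u(0))|\le\mfD_0$.
\end{corollary}

In particular, the chain-rule hypothesis of \cite[Sec.\,2.6]{FrM26} holds for all
power laws considered there.

\section{A priori estimates}\label{se:Apriori}

In this section time is frozen. We fix $0<k<1<K$ and a convex function
$S\in\rmC^2(\R)$ with
\begin{equation}\label{eq:S}
S=0\ \text{ on }{]{-}\infty,k]}\qquad\text{and}\qquad S'=1\ \text{ on }[K,\infty[ .
\end{equation}
Its conjugate $S^*$ is non-negative, $K$-Lipschitz, and uniformly convex on
$[0,1]$, with $S^*(0)=0$. For a non-negative measure $\mu=u\dd x+\mu^{\rm s}$ we
set
\begin{equation}\label{eq:dual}
\calS(\mu):=\int S(u)\dd x+\mu^{\rm s}(\T^d)
=\sup_{\phi\in\rmC^1(\T^d;[0,1])}\Big(\int\phi\dd\mu-\int S^*(\phi)\dd x\Big).
\end{equation}
To see the equality, approximate in $\rmL^1(\mu{+}{\rm d}x)$ the function that
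equals $1$ on a null set carrying $\mu^{\rm s}$ and $S'(u)$ elsewhere.

Let $0\le u\in\rmL^1(\T^d)$ have truncations in $\rmH^1$. We define
\begin{equation}\label{eq:omega}
\omega:=\max\{u,1\}^\beta\qquad\text{and}\qquad
\Gamma:=u^{q-1}|\nabla u|\,\one_{\{u>k/4\}},
\end{equation}
and assume $\Gamma\in\rmL^2$. Constants $C$ depend only on $d,\beta,q,k,K$, and $S$.
We will construct regularizations of $\calS$ whose derivatives $\phi_\eps$ at $u$
satisfy
\begin{equation}\label{eq:goal}
0\le\phi_\eps\le1,\qquad\phi_\eps\to S'(u)\ \text{ in }\rmL^2,\qquad
\|\sqrt\omega\,\nabla\phi_\eps\|_{\rmL^2}\le C\|\Gamma\|_{\rmL^2}.
\end{equation}

\subsection{Regularization by convolution}

We begin with a local, scale-invariant inequality of Gagliardo--Nirenberg type.

\begin{lemma}\label{le:GN}
Let $B$ be a ball, and let $L>0$ satisfy $|B\cap\{u>L\}|\le|B|/2$. Then
\[
\int_{B\cap\{u>2L\}}u^{2q+2/d}\dd x\le C_{d,q}\Big(\int_Bu\dd x\Big)^{2/d}
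\int_{B\cap\{u>L\}}u^{2q-2}|\nabla u|^2\dd x .
\]
\end{lemma}
\begin{proof}
By truncation and Fatou's lemma we may assume that $u$ is bounded. Set
$f=(u{-}L)_+^2\,u^{2q+1/d-2}$ and $w=u^{1/d}f$. Then
$|\nabla f|\le C\sqrt w\,u^{q-1}|\nabla u|$, and $f$ vanishes on half of $B$. The
inequalities of H\"older and Sobolev--Poincar\'e give
\begin{align*}
\int_Bw&\le\|u\|_{\rmL^1(B)}^{1/d}\|f\|_{\rmL^{d/(d-1)}(B)}
\le C\|u\|_{\rmL^1(B)}^{1/d}\|\nabla f\|_{\rmL^1(B)}\\
&\le C\|u\|_{\rmL^1(B)}^{1/d}\Big(\int_Bw\Big)^{1/2}
\Big(\int_{B\cap\{u>L\}}u^{2q-2}|\nabla u|^2\Big)^{1/2}.
\end{align*}
The claim follows because $4w\ge u^{2q+2/d}$ on $\{u>2L\}$.
\end{proof}

The choice of the kernel matters in the next result. We use the probability
densities
\[
\rho(x)=c_d(1{-}|x|^2)_+^3\ \text{ for }d\ge2,\qquad
\rho=\tfrac12\one_{[-1,1]}\ \text{ for }d=1,
\]
and set $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$ for $1/\eps\in\mathbb N$.

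\begin{proposition}\label{pr:Conv}
Under {\upshape(A1)}, the functions $\phi_\eps=\rho_\eps*S'(\rho_\eps*u)$ satisfy
\eqref{eq:goal}.
\end{proposition}
\begin{proof}
Only the last assertion needs a proof. Its two sides scale in the same way under
$x\mapsto x/\eps$. Hence we may take $\eps=1$, regard $u$ as a periodic function on
$\R^d$, and integrate over a period cell. We write $\psi=S'(\rho*u)$ and
$\phi=\rho*\psi$.

\STEP{1. The unweighted bound.} Fix $y$ and set $B=B_2(y)$ and
$\gamma=\|\Gamma\|_{\rmL^2(B)}$. We claim that
\begin{equation}\label{eq:osc}
|\nabla\phi(y)|\le C\operatorname*{osc}_{B_1(y)}\psi\le C\gamma .
\end{equation}
The first inequality holds because $\nabla\rho$ is a finite measure of mean zero.
For the second we may assume that $\gamma$ is small, since $0\le\psi\le1$. Let
$v=\min\{\max\{u,k/4\},4K\}$, and let $\lambda$ be a median of $v$ on $B$.
Poincar\'e's inequality gives $\int_B|v-\lambda|\le C\gamma$.

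If $\lambda\ge2K$, then $(2K{-}u)_+\le2|v-\lambda|$. Thus
$\rho*u\ge2K-C\gamma>K$, and $\psi=1$ on $B_1(y)$.

Now let $\lambda<2K$. We first show that
\begin{equation}\label{eq:tail}
\int_B(u-4K)_+\dd x\le C\gamma .
\end{equation}
For $d=1$ we have $\sup_B|v-\lambda|\le C\gamma$, so the integrand vanishes. For
$d\ge2$ put $M=\int_Bu$. Lemma \ref{le:GN} with $L=2K$ and the inequalities
$2q+2/d\ge1\ge2/d$ yield
\[
M-4K|B|\le\int_B(u-4K)_+\dd x\le C(1+M)\gamma^2 .
\]
For small $\gamma$ this gives $M\le C$, and then \eqref{eq:tail}.

If $\lambda\le k/2$, we use $u\le v+(u{-}4K)_+$ and find $\rho*u\le k/2+C\gamma<k$.
So $\psi=0$ on $B_1(y)$. If $k/2<\lambda<2K$, we use
$|u-\lambda|\le2|v-\lambda|+(u{-}4K)_+$ and find $|\rho*u-\lambda|\le C\gamma$ on
$B_1(y)$. As $S'$ is Lipschitz, \eqref{eq:osc} holds in all cases. Squaring and
integrating in $y$ gives $\|\nabla\phi\|_{\rmL^2}\le C\|\Gamma\|_{\rmL^2}$.

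It remains to estimate $\int_{\{u>2L\}}\omega|\nabla\phi|^2$ for one constant
$L\ge1$. On this set $\omega\le u^{2q+2/d}$ by (A1). Let $Z=\{\rho*u\le K\}$, and
note that $|\psi-1|\le\one_Z$.

\STEP{2. Large densities for $d\ge2$.} From $\nabla\phi=\nabla\rho*(\psi{-}1)$ and
the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{eq:CS}
|\nabla\phi(y)|^2\le C\int_Z|\nabla\rho(y{-}x)|^2\dd x .
\end{equation}
Fix $x\in Z$ and let $B^i$ be the ball around $x$ with radius $1-2^{-i}$. On $B^i$
we have $\rho(\cdot{-}x)\ge c_d8^{-i}$, and hence $\int_{B^i}u\le C8^i$. Choose $i_0$
with $|B_1(x)\setminus B^{i_0}|\le|B^{i_0}|/4$. By Chebyshev's inequality there is
$L=L(d,K)\ge1$ with $|B^{i_0}\cap\{u>L\}|\le|B^{i_0}|/4$. Therefore Lemma
\ref{le:GN} applies on every $B^i$ with $i\ge i_0$. Since $2/d\le1$, it gives
\[
\int_{B^i\cap\{u>2L\}}\omega\dd y\le C\,8^i\int_{B_1(x)}\Gamma^2\dd y .
\]
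Outside $B^{i-1}$ we have $|\nabla\rho(\cdot{-}x)|^2\le C16^{-i}$. Summing over
$B^{i_0}$ and the shells $B^i\setminus B^{i-1}$, we arrive at
\[
\int_{\{u>2L\}}\omega(y)|\nabla\rho(y{-}x)|^2\dd y
\le C\sum_{i\ge i_0}2^{-i}\int_{B_1(x)}\Gamma^2\dd y .
\]
Integration over $x\in Z$ and \eqref{eq:CS} give the desired estimate.

\STEP{3. Large densities for $d=1$.} Here
$\phi'(y)=\frac12(\psi(y{+}1)-\psi(y{-}1))$ is bounded and vanishes outside
$Z+[-1,1]$. For every integer $i$ with $Z\cap[i,i{+}1]\ne\emptyset$ select the
smallest and the largest point of this closed set. The intervals $B_1(x)$ around
the selected points have bounded overlap and cover $Z+[-1,1]$ up to a null set.
Each of them carries mass at most $2K$. We apply Lemma \ref{le:GN} with $L=2K$ on
each interval and sum.
\end{proof}

\subsection{Regularization by penalization}

The proof of \eqref{eq:tail} breaks down for $2q+2/d<1$. Under (A2) we use instead a
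regularization of Moreau--Yosida type in $\rmH^{-1}$, which is the classical tool
for $\beta=0$:
\begin{equation}\label{eq:Seps}
\calS_\eps(\mu):=\sup_{\phi\in\rmC^1(\T^d;[0,1])}\Big(\int\phi\dd\mu
-\int\big(S^*(\phi)+\tfrac\eps2|\nabla\phi|^2\big)\dd x\Big).
\end{equation}
For $\mu=f\dd x$ the supremum may be taken over $\rmH^1(\T^d;[0,1])$. On that set
the functional is continuous and uniformly concave, so it has a unique maximizer
$\phi_\eps[f]$. Comparing two maximizers with each other, and one of them with
$\phi=0$, we find
\begin{equation}\label{eq:stab}
\|\phi_\eps[f]-\phi_\eps[g]\|_{\rmH^1}^2\le C_\eps\|f-g\|_{\rmL^1}
\qquad\text{and}\qquad
\eps\|\nabla\phi_\eps[f]\|_{\rmL^2}^2\le2\|f\|_{\rmL^1}.
\end{equation}
The weight $\omega$ can be controlled because $\phi_\eps[f]$ is superharmonic where
$f$ is large. Below, a subscript $\delta$ denotes convolution with a standard even
mollifier.

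\begin{proposition}\label{pr:Pen}
Under {\upshape(A2)} we have
\begin{equation}\label{eq:Cacc}
\|\sqrt{\omega_\delta}\,\nabla\phi_\eps[u_\delta]\|_{\rmL^2}
\le C\|\nabla\phi_\eps[u_\delta]\|_{\rmL^2}+C\|\Gamma\|_{\rmL^2},
\end{equation}
and the functions $\phi_\eps=\phi_\eps[u]$ satisfy \eqref{eq:goal}.
\end{proposition}
\begin{proof}
Put $\phi=\phi_\eps[u_\delta]$ and
$z=\big(\sqrt{\omega_\delta}-(1{+}K)^{\beta/2}\big)_+$. Since $\beta\le1$, Jensen's
inequality gives $\omega_\delta\le(1+u_\delta)^\beta$. Hence the Lipschitz function
$z$ vanishes on $\{u_\delta\le K\}$.

For small $t>0$ the function $\phi+tz^2(1{-}\phi)$ is a competitor. It does not
decrease $\int(\phi u_\delta-S^*(\phi))$, because $S^*$ is $K$-Lipschitz. By
maximality it cannot decrease the Dirichlet integral, so
$\int\nabla\phi\cdot\nabla\big(z^2(1{-}\phi)\big)\ge0$. This gives the Caccioppoli
inequality $\|z\nabla\phi\|_{\rmL^2}\le2\|\nabla z\|_{\rmL^2}$.

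By Cauchy--Schwarz, $|\nabla z|^2\le(|\nabla\sqrt\omega|^2)_\delta$. Moreover
$|\nabla\sqrt\omega|\le\frac\beta2\Gamma$, since $\beta=0$ or $\beta/2\le q$. This
proves \eqref{eq:Cacc}. By \eqref{eq:stab} and Fatou's lemma, \eqref{eq:Cacc} also
holds without mollification.

Finally, $S'(u)\in\rmH^1$ maximizes $\phi u-S^*(\phi)$ pointwise. Using it as a
competitor yields
\[
\tfrac1C\|\phi_\eps[u]-S'(u)\|_{\rmL^2}^2+\eps\|\nabla\phi_\eps[u]\|_{\rmL^2}^2
\le\eps\|\nabla S'(u)\|_{\rmL^2}^2\le C\eps\|\Gamma\|_{\rmL^2}^2 ,
\]
and \eqref{eq:goal} follows.
\end{proof}

\section{The chain rule}\label{se:Chain}

We first treat the truncated energies. To include the membrane, we allow a source
on $\Sigma=\{x_1=0\}\subset\T^d$.

\begin{proposition}\label{pr:Trunc}
Let $(\beta,p)$ be admissible and let $S$ satisfy \eqref{eq:S}. Let $u\ge0$, $J$,
and $\kappa$ be integrable with $\partial_tu+\DIV J=\kappa\,\calH^{d-1}|_\Sigma$.
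Assume that the truncations of $u$ lie in $\rmL^2(0,T;\rmH^1)$, and that
$J/\sqrt\omega$ and $\Gamma$ lie in $\rmL^2(]0,T[{\times}\T^d)$. Then, for all
$0\le s<t\le T$,
\begin{equation}\label{eq:Trunc}
\calS(u(t))-\calS(u(s))=\int_s^t\Big(\int_{\T^d}\nabla S'(u)\cdot J\dd x
+\int_\Sigma\kappa\,S'(u)\dd\calH^{d-1}\Big)\dd\tau .
\end{equation}
\end{proposition}
\begin{proof}
In case (A1) set $\mathcal F_\eps(\mu)=\calS(\rho_\eps*\mu)$, and in case (A2) set
$\mathcal F_\eps=\calS_\eps$. Let $\phi_\eps$ be as in Proposition \ref{pr:Conv} or
\ref{pr:Pen}, respectively.

By \eqref{eq:dual} and \eqref{eq:Seps}, $\calS$ and $\calS_\eps$ are convex,
translation invariant, and weak* lower semi-continuous. Hence their values at
mollifications of $\mu$ converge to their values at $\mu$. Also
$\calS_\eps\nearrow\calS$. In both cases, therefore,
$\mathcal F_\eps(\mu)\to\calS(\mu)$ for every non-negative measure $\mu$.

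\STEP{1. The regularized identity.} We claim that
\begin{equation}\label{eq:reg}
\mathcal F_\eps(u(t))-\mathcal F_\eps(u(s))
=\int_s^t\Big(\int_{\T^d}\sqrt\omega\,\nabla\phi_\eps\cdot\frac J{\sqrt\omega}\dd x
+\int_\Sigma\kappa\,\phi_\eps\dd\calH^{d-1}\Big)\dd\tau .
\end{equation}
In case (A1) this is immediate, because
$\rho_\eps*u\in\mathrm W^{1,1}(0,T;\rmL^1)$ and $\rho$ is even.

In case (A2) we use the inequalities
\[
\int\phi_\eps[f]\,(g{-}f)\le\calS_\eps(g)-\calS_\eps(f)\le\int\phi_\eps[g]\,(g{-}f),
\]
together with \eqref{eq:stab} and $u_\delta\in\mathrm W^{1,1}(0,T;\rmL^2)$. They give
\[
\calS_\eps(u_\delta(t))-\calS_\eps(u_\delta(s))
=\int_s^t\Big(\int_{\T^d}\sqrt{\omega_\delta}\,\nabla\phi_\eps[u_\delta]\cdot
\frac{J_\delta}{\sqrt{\omega_\delta}}\dd x
+\int_\Sigma\kappa\,(\phi_\eps[u_\delta])_\delta\dd\calH^{d-1}\Big)\dd\tau .
\]
We let $\delta\to0$, first at almost every fixed time. By \eqref{eq:stab},
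$\phi_\eps[u_\delta]\to\phi_\eps$ in $\rmH^1$. With \eqref{eq:Cacc} it follows that
$\sqrt{\omega_\delta}\,\nabla\phi_\eps[u_\delta]\rightharpoonup
\sqrt\omega\,\nabla\phi_\eps$ in $\rmL^2$. The bound
$|J_\delta|^2/\omega_\delta\le(|J|^2/\omega)_\delta$ and Vitali's theorem give
$J_\delta/\sqrt{\omega_\delta}\to J/\sqrt\omega$ strongly in $\rmL^2$. By
\eqref{eq:stab} and \eqref{eq:Cacc}, the time integrand is dominated by
$C_\eps(1+\|\Gamma\|_{\rmL^2})\|J/\sqrt\omega\|_{\rmL^2}+\|\kappa\|_{\rmL^1(\Sigma)}$,
where $C_\eps$ also depends on the bounded mass of $u$. So \eqref{eq:reg} follows.

\STEP{2. The limit $\eps\to0$.} For almost every time, \eqref{eq:goal} and
$\omega\ge1$ show that $\phi_\eps\rightharpoonup S'(u)$ in $\rmH^1$. Testing with
functions supported where $\omega$ is bounded, we also obtain
$\sqrt\omega\,\nabla\phi_\eps\rightharpoonup\sqrt\omega\,\nabla S'(u)$ in $\rmL^2$.
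The traces on $\Sigma$ converge in $\rmL^2(\Sigma)$ and take values in $[0,1]$.
Thus the time integrand in \eqref{eq:reg} converges. It is dominated by
$C\|\Gamma\|_{\rmL^2}\|J/\sqrt\omega\|_{\rmL^2}+\|\kappa\|_{\rmL^1(\Sigma)}$, and
\eqref{eq:Trunc} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Chain}]
By \eqref{eq:growth} and $\mfD(u,J)<\infty$, Proposition \ref{pr:Trunc} applies with
$\kappa=0$ for every $S$. Choose $\chi_n\in\rmC^0_{\rm c}(]0,\infty[)$ with
$0\le\chi_n\nearrow1$, and define $E_n$ by $E_n''=\chi_nE''$ and
$E_n(1)=E_n'(1)=0$. Up to an affine function, $E_n$ is a multiple of a function $S$
as in \eqref{eq:S}. Since mass is conserved, the associated energy satisfies
\[
\calE_n(u(t))-\calE_n(u(s))
=\int_s^t\!\!\int_{\T^d}\chi_n(u)\nabla E'(u)\cdot J\dd x\dd\tau .
\]
We have $E_n\nearrow E$ and $E_n'(\infty)\nearrow E'(\infty)$, so
$\calE_n\nearrow\calE$. By Young's inequality $|\nabla E'(u)\cdot J|$ is bounded by
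the integrand of $\mfD$. Taking $s=0$ we see that $\calE(u(t))$ is finite for all
$t$. The limit $n\to\infty$ gives \eqref{eq:CR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:Memb}]
Reflect the restriction of the curve to $\mathscr D^\pm$ evenly across $\Sigma$.
This gives a solution on $(\R/2\mathbb Z)\times\T^{d-1}$ with source $\pm2\kappa$.
The side lengths of the torus are irrelevant in Proposition \ref{pr:Trunc}. Adding
the two identities yields
\[
\calE_n(u(t))-\calE_n(u(s))=\int_s^t\Big(\sum_\pm\int_{\mathscr D^\pm}
\nabla E_n'(u)\cdot J+\int_\Sigma\kappa\big(E_n'(u_+)-E_n'(u_-)\big)\Big)\dd\tau .
\]
Every competitor $w$ in the definition of $\overline M$ satisfies
$|E_n'(u_+)-E_n'(u_-)|\le\int_0^1|\partial_yE'(w)|\dd y$. Young's inequality
therefore bounds the modulus of the last integrand by
$b\,\overline M(u_-,u_+,\kappa/b)$. Hence $|\calE_n(u(t))-\calE_n(u(s))|$ is at
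most the contribution of $[s,t]$ to $\mfD_0$, and we let $n\to\infty$.
\end{proof}

\section{Counterexamples below the threshold}\label{se:Counter}

From now on we assume \eqref{eq:power} and $d\ge2$. Curves can be concatenated, and
they can be reversed in time without changing $\mfD$. For Theorem
\ref{th:Collapse} we fix $c>0$ with $c<\min u^0$ and $c<\min u^1$, and denote the
common mean value by $\bar u$. It suffices to join $u^0$, with small dissipation,
to a state that depends only on $c$ and $\bar u$. The resulting curves satisfy
$u\ge c$. Their energy is then bounded, because $p<1$ implies $E(r)\le C(1{+}r)$
for $r\ge c$.

\subsection{Transport by droplets}

We distribute a point mass along a dyadic tree, a device familiar from branched
transport \cite{Xia03}. That travelling profiles can lower the cost for the
mobility $u^2$ was observed in \cite{BD06}. See also \cite{Hey26}.

\begin{proof}[Proof of Theorem \ref{th:Collapse} under {\upshape(N1)}]
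Choose $\bar p$ with $\max\{p,0,1{-}\beta/2\}<\bar p<1-1/d$, and set
$\bar q=\bar p+\beta/2-1>q$. Then $2\bar q>(\beta{-}2)_+$, so there is $\gamma>0$
with $(\beta{-}2)\gamma<1<2\bar q\gamma$. The profile $\psi(y)=(1{-}|y|^2)_+^\gamma$
therefore satisfies
\begin{equation}\label{eq:psi}
\int_{B_1}\psi^{2-\beta}\dd y<\infty\qquad\text{and}\qquad
\psi^{\bar q}\in\rmH^1(\R^d).
\end{equation}

\STEP{1. One droplet.} Fix a mass $\mu>0$. For a center $X$ and a radius $r$ with
$\mu r^{-d}\ge1$ set
\[
u=\max\big\{c,\,U\psi\big(\tfrac{x-X}r\big)\big\},\qquad\text{where }\
r^dF(U)=\mu\ \text{ and }\ F(U)=\int(U\psi-c)_+\dd y .
\]
Thus $u-c$ has mass $\mu$, and $U$ is comparable to $\mu r^{-d}$. Let $X$ and $r$
depend on time. As $F$ is convex with $F(0)=0$, we have $UF'(U)\ge F(U)$, and so
$|\dot U|/U\le d|\dot r|/r$. In the frame moving with $X$, and with
$\varrho=|x-X|$, this gives
\[
|\partial_tu|\le\frac{|\dot r|}r\big(d\,u+\varrho|\partial_\varrho u|\big)
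\one_{\{u>c\}} .
\]
In this frame the continuity equation is solved by the radial flux $j$ with
\[
\varrho^{d-1}j(\varrho)=-\int_0^\varrho\partial_tu\,s^{d-1}\dd s
=\int_\varrho^r\partial_tu\,s^{d-1}\dd s .
\]
For $\varrho\le r/2$ we use the first formula and $u\ge(3/4)^\gamma U$. For
$\varrho\ge r/2$ we use the second formula and the monotonicity of $u$ in
$\varrho$. In both cases $|j|\le C|\dot r|u$, and $j=0$ where $u=c$. Adding
$(u{-}c)\dot X$, we obtain a flux with
\begin{equation}\label{eq:Jdrop}
|J|\le Cv\,u\,\one_{\{u>c\}},\qquad v=|\dot X|+|\dot r| ,
\end{equation}
where $C$ does not depend on $\mu$. By \eqref{eq:psi} and
$u^{2q}\le c^{2q-2\bar q}u^{2\bar q}$,
\[
\int\frac{|J|^2}{u^\beta}\le Cv^2U^{2-\beta}r^d\le C_\mu v^2r^a,\qquad
\int u^{2q-2}|\nabla u|^2\le CU^{2\bar q}r^{d-2}\le C_\mu r^b .
\]
Here $a=d(\beta{-}1)>0$ and $b=d-2-2d\bar q$. We have $a+b=2d(1{-}\bar p)-2>0$, so
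we can fix $e$ with $\max\{0,-b\}<e<a$.

\STEP{2. Moving a point mass.} For $s\in[0,1]$ let $X=(1{-}s)X_0+sX_1$ and
$r=\eps\min\{s,1{-}s\}$, and define time by ${\rm d}t=r^e\dd s$. This is a curve
from $c+\mu\delta_{X_0}$ to $c+\mu\delta_{X_1}$. Its duration is $\int_0^1r^e\dd s$,
and its dissipation is at most $C_\mu\int_0^1(r^{a-e}+r^{b+e})\dd s$. Both tend to
$0$ as $\eps\to0$.

\STEP{3. The cascade.} Let $\sigma_n=\sum_Q\big(\int_Q(u^0{-}c)\big)\delta_{x_Q}$,
where $Q$ runs through the dyadic cubes of side $2^{-n}$ and $x_Q$ is the center of
$Q$. We pass from $c+\sigma_n$ to $c+\sigma_{n+1}$ by applying Step 2 simultaneously
to all cubes of side $2^{-n-1}$. Each droplet moves from the center of the parent
cube to the center of its own cube. For $\eps=\eps_n\le2^{-n-2}$ it stays inside
its own cube, so the droplets are disjoint and their costs add up.

We choose $\eps_n$ so small that the duration and the dissipation of this stage are
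less than $2^{-n-2}\eta$. By \eqref{eq:Jdrop} the flux of the stage has
$\rmL^1$ norm at most $C2^{-n}$. During the stage, $u(t)$ and $u^0$ give the same
mass to every dyadic cube of side $2^{-n}$. Hence the concatenation of all stages
has finite duration and integrable flux, and it converges weak* to $u^0$ at the
final time. It is a curve from $c+(\bar u{-}c)\delta_{(1/2,\ldots,1/2)}$ to $u^0$
with $\mfD<\eta/2$.
\end{proof}

\subsection{Storage near hypersurfaces}

Under (N2) we have $q<1$, so the weights $u^{-\beta}$ and $u^{2q-2}$ in $\mfD$ both
decrease with $u$. This allows us to superpose curves. We measure the cost of a
summand by
\[
\mfK(h,J)=\iint\Big(\frac{|J|^2}{(1+h)^\beta}+(1+h)^{2q-2}|\nabla h|^2\Big)\dd x\dd t .
\]
We write $x=(x_1,x')$. Let $\theta$ be the function
$\exp(-1/(1{-}s^2))\one_{\{|s|<1\}}$ divided by the sum of its integer translates.
Then $\sum_{i\in\mathbb Z}\theta(\cdot{-}i)=1$ and $\int\theta=1$, and every positive
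power of $\theta$ is smooth.

\begin{lemma}[Storage of a surface measure]\label{le:Store}
Assume {\upshape(N2)}, and let $\sigma=g(x')\,\calH^{d-1}|_{\{x_1=z\}}$ with
$0<g\in\rmC^1(\T^{d-1})$. For all $\tau,\eta>0$ there is a curve $(h,J)$ on
$[0,\tau]$ with $h(0)=h(\tau)=\sigma$ and $\mfK(h,J)<\eta$.
\end{lemma}
\begin{proof}
We may take $z=0$. By time reversal it suffices to construct a curve on
$[0,\tau/2]$ that starts at $\sigma$ and has arbitrarily small cost. Choose
$\bar q$ with $\max\{q,0\}<\bar q<\beta/2$, and with $2\bar q<1-2/d$ if $d\ge3$. Set
$\nu=\beta/2-\bar q>0$. The integrand of $\mfK$ is at most
$|J|^2h^{-\beta}+\bar q^{-2}|\nabla h^{\bar q}|^2$. Let $\ell<\min\{\tau,1\}/4$ with
$1/\ell\in\mathbb N$. Constants $C$ may depend on $g$, but not on $\ell$.

\STEP{1. From the surface to a slab.} Let $h=g(x')\,r^{-1}\theta(x_1/r)$ and
$J=h\,\dot r\,(x_1/r)\,\mathbf e_1$. The cost per unit time is at most
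$C(\dot r^2r^{\beta-1}+r^{-1-2\bar q})$. We let $r$ grow from $0$ to $\ell$ with
$\dot r=r^{-\bar q-\beta/2}$. This takes time at most $\ell$ and costs at most
$C\int_0^\ell r^{\nu-1}\dd r\le C\ell^\nu$.

\STEP{2. From the slab to droplets.} Let $y_i=(0,y_i')$ be the $\ell^{1-d}$ points
of the grid of mesh $\ell$ in $\{x_1=0\}$. For $r\le\ell$ and
$U=\ell^{d-1}r^{-d}$ set
\[
h_i=U\varphi_i\Big(\frac{x-y_i}r\Big),\qquad
J_i=h_i\,\dot r\,\frac{x-y_i}r,\qquad
\varphi_i(\xi)=g(y_i'+\ell\xi')\prod_{l=1}^d\theta(\xi_l).
\]
Let $h=\sum h_i$ and $J=\sum J_i$. For $r=\ell$, $h$ is the slab from Step 1. At
most $2^{d-1}$ of the $h_i$ overlap, so the cost per unit time is at most
\begin{equation}\label{eq:rate}
C\big(\dot r^2U^{1-\beta}+U^{2\bar q-1}r^{-2}\big).
\end{equation}
We let $r$ decrease with $\dot r=-U^{\bar q+\beta/2-1}/r$. However long this lasts,
it costs at most $C\int_0^\ell U^{-\nu}\dd r/r\le C\ell^\nu$. If $r$ reaches a small
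value $r_0$ before time $\tau/2$, we keep $r=r_0$ from then on.

By \eqref{eq:rate} this rest costs at most $C_\ell\,\tau\,r_0^{d-2-2d\bar q}$. For
$d\ge3$ the exponent is positive, and we finish by choosing first $\ell$ and then
$r_0$ small.

\STEP{3. Shielding for $d=2$.} Now $q<0$. For $0<e<\min\{1,1/|q|\}$ and
$0<\varrho<\ell/2$ define
\[
\zeta(x)=\sum_i\big((\varrho/|x{-}y_i|)^e-1\big)_+\qquad\text{and}\qquad
\delta=\frac{\int\zeta\dd x}{\sigma(\T^2)} .
\]
As $\varrho\to0$ we have $\|\zeta\|_{\rmL^2}\to0$ and $\delta\to0$. For
$\chi\in{]0,1]}$ we substitute $Z=1+\zeta$ and use $\chi Z\le1+\chi(Z{-}1)$. This
gives
\begin{equation}\label{eq:shield}
\int(1+\chi\zeta)^{2q-2}\chi^2|\nabla\zeta|^2\dd x
\le\frac{2\pi e}\ell\int_1^\infty\big(1+\chi(Z{-}1)\big)^{2q-1}\chi\dd Z
=\frac{\pi e}{\ell|q|}.
\end{equation}
Let $\chi(t)$ rise linearly from $0$ to $1$ while $r$ grows from $\ell/2$ to $\ell$
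in Step 1, and let it be constant before and afterwards. We replace $(h,J)$ by the
curve
\[
\tilde h=(1-\delta\chi)h+\chi\zeta,\qquad
\tilde J=(1-\delta\chi)J-\dot\chi\,\nabla\Delta^{-1}(\zeta-\delta h).
\]
Note that $\zeta-\delta h$ has mean zero. For $\delta\le1/2$ we have
$1+\tilde h\ge\max\{(1{+}h)/2,\,1{+}\chi\zeta\}$, so the contributions to $\mfK$ can
be estimated separately.

Before the rest, the terms with $J$ and $\nabla h$ cost at most $C\ell^\nu$. The
term with $\nabla\zeta$ is controlled by \eqref{eq:shield}. The additional flux
tends to $0$ in $\rmL^2$ as $\varrho\to0$, because $h\le C/\ell$ while
$\dot\chi\ne0$. During the rest we have $1+\zeta\ge(\varrho/2r_0)^e$ on the support
of $h$. With $\tilde q=e|q|/4$, and with constants that now depend on
$\ell,e,\varrho$, we obtain
\[
\int(1+\tilde h)^{2q-2}|\nabla h|^2\dd x
\le Cr_0^{2e|q|}\sum_i\int h_i^{2\tilde q-2}|\nabla h_i|^2\dd x
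\le Cr_0^{2e|q|-4\tilde q}=Cr_0^{e|q|}.
\]
It remains to choose $\ell$, $e$, $\varrho$, and $r_0$ small, in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Collapse} under {\upshape(N2)}]
We join $u^0$ to the constant $\bar u$.

\STEP{1. A path of measures.} Let $f=u^0-c$ and $n\in\mathbb N$, and put
$I_l={]l/n,(l{+}1)/n[}$. Define
\[
\sigma=\sum_{l=0}^{n-1}\Big(\int_{I_l}f(s,x')\dd s\Big)\calH^{d-1}|_{\{x_1=l/n\}},
\qquad V(x)=-\mathbf e_1\int_{x_1}^{(l+1)/n}f(s,x')\dd s\ \text{ for }x_1\in I_l .
\]
Then $\DIV V=f-\sigma$ and $|V|\le C/n$. Choose a smooth field $W$ with
$\DIV W=\bar u-u^0$.

Let $\lambda(t)$ rise linearly from $0$ to $1$ in time $1/n$, and then fall linearly
to $0$ in time $n$. In these two phases set, respectively,
\[
(w,J^0)=\big(c+(1{-}\lambda)f,\ nV\big)\qquad\text{and}\qquad
(w,J^0)=\big(c+(1{-}\lambda)(\bar u{-}c),\ -\tfrac1n(V{+}W)\big).
\]
The measures $w+\lambda\sigma$ run from $u^0$ to $\bar u$, and
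\begin{equation}\label{eq:path}
\partial_t(w+\lambda\sigma)+\DIV J^0=0,\qquad
\iint\big(|J^0|^2+|\nabla w|^2\big)\dd x\dd t\le\frac Cn .
\end{equation}
This is not yet a curve, since $\lambda\sigma$ is singular at all interior times.

\STEP{2. Replacing the singular part.} Expand $\lambda(t)$ in binary digits. The set
of times at which a given digit equals $1$ is a finite union of intervals, up to a
null set. Hence
\[
\lambda(t)\,\sigma=\sum_{i\in\mathbb N}\one_{[s_i,t_i]}(t)\,\sigma_i
\qquad\text{for a.a.\ }t,
\]
where each $\sigma_i$ has the form required in Lemma \ref{le:Store}. The lemma gives
curves $(h_i,J_i)$ on $[s_i,t_i]$ from $\sigma_i$ to $\sigma_i$ with
$\sum_i\mfK(h_i,J_i)^{1/2}\le1/n$. We extend them by $0$ to all other times. Because
of the values at the end points,
\[
\partial_t\big(h_i-\one_{[s_i,t_i]}\sigma_i\big)+\DIV J_i=0 .
\]
Set $u=w+\sum h_i$ and $J=J^0+\sum J_i$. The first series converges in $\rmL^1$,
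since its mass at time $t$ is $\lambda(t)(\bar u{-}c)$. The second converges in
$\rmL^1$, since $\beta\le1$ gives
$\|J_i\|_{\rmL^1}^2\le T(1{+}\bar u)\,\mfK(h_i,J_i)$, where $T=n+1/n$. By
\eqref{eq:path}, $(u,J)$ is a curve. It runs from $u^0$ to $\bar u$ because
$\lambda$ vanishes at both ends.

Finally, $u\ge c$ and $u\ge\min\{c,1\}(1+h_i)$ for every $i$. The triangle
inequality in $\rmL^2$, applied to the partial sums and then passed to the limit,
gives
\[
\mfD(u,J)^{1/2}\le C\Big(\|J^0\|_{\rmL^2}+\|\nabla w\|_{\rmL^2}
+\sum_i\mfK(h_i,J_i)^{1/2}\Big)\le\frac C{\sqrt n}.
\]
Here $C$ does not depend on $n$, which completes the proof.
\end{proof}

\subsection{Anomalous dissipation at all times}

For Theorem \ref{th:Spurious} we let a cascade of droplets dissolve at every
instant.

\begin{proof}[Proof of Theorem \ref{th:Spurious}]
The assumptions imply $p<1$ and $2q<1-2/d$. Put
$\eta=3^{p-1}/(6(1{-}p))$.

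\STEP{1. Construction.} Consider the dyadic cubes
$P=[i2^{-n},(i{+}1)2^{-n}]\times Q$ of generation $n$ in $[0,1]\times\T^d$. Let $x_P$
be the center of $Q$, and set $t_P=(i{-}1)2^{-n}$. If $\hat P$ is the parent of $P$,
then $t_P-t_{\hat P}\in\{2^{-n},2^{1-n}\}$.

Let $\varphi(\xi)=\prod_l\theta(\xi_l)$, and let $r_0>r_1>\cdots$ be radii with
$\sum_n2^{(n+1)(d+1)}(2r_n)^d<1$. For $P$ of generation $n\ge1$ and
$t\in[t_{\hat P},t_P[$ define
\[
h_P=\frac{|P|}{r^d}\,\varphi\Big(\frac{x-X}r\Big),\qquad
J_P=h_P\Big(\dot X+\dot r\,\frac{x-X}r\Big).
\]
Here $(X,r)$ moves affinely from $(x_{\hat P},r_{n-1})$ to $(x_P,r_n)$, so that
$|J_P|\le Ch_P$. At all other times $h_P=0$ and $J_P=0$. Thus each droplet is
replaced at time $t_P$ by its $2^{d+1}$ children. For $t\in[0,1]$ set
\[
u=1+t+\sum\nolimits_Ph_P\qquad\text{and}\qquad J=\sum\nolimits_PJ_P .
\]
At any time generation $n$ carries mass at most $2^{1-n}$, so both series converge
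in $\rmL^1$ uniformly in $t$. The $N$th partial sum for $u$ has jumps of size at
most $2^{-N}$ in $\rmL^1$. Hence $u\in\rmC^0([0,1];\rmL^1)$.

Let $(u_N,J_N)$ consist of the generations $n\le N$, where the droplets of
generation $N$ now stay in place after $t_P$. Then $u_N$ is Lipschitz and
$\partial_tu_N+\DIV J_N=1$. The droplets at rest converge weak* to the constant
$t$, while the measure of their support tends to $0$. Therefore $u_N(t)$ converges
to $u(t)+t$ weak* and to $u(t)$ in measure. The first convergence shows that
$(u,J)$ is a curve, and its mass is $2$.

\STEP{2. The dissipation is small.} Let $\bar\beta=\min\{\beta,2\}$ and
$\max\{q,0\}<\bar q<1/2-1/d$. Since $u\ge\max\{1,h_P\}$, every $P$ of generation $n$
satisfies
\[
\int\frac{|J_P|^2}{u^\beta}\dd x\le Cr_{n-1}^{d(\bar\beta-1)}\qquad\text{and}\qquad
\int u^{2q-2}|\nabla h_P|^2\dd x\le Cr_{n-1}^{d-2-2d\bar q}.
\]
Both exponents are positive. By the triangle inequality we can choose the radii so
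small that
\[
R(t):=\frac12\int\frac{|J|^2}{u^\beta}\dd x\le\eta\qquad\text{and}\qquad
R^*(t):=\frac12\int u^{2q-2}|\nabla u|^2\dd x\le\eta
\]
for all $t$. The same bounds hold for every $(u_N,J_N)$.

\STEP{3. The energy decays.} Let $\tilde E(r)=E(r)-E'(\infty)r$, so that
$\tilde E'(r)=-r^{p-1}/(1{-}p)$. Then
\[
\frac{\rm d}{{\rm d}t}\int\tilde E(u_N)\dd x
=\int\tilde E'(u_N)\dd x+\int\nabla E'(u_N)\cdot J_N\dd x .
\]
We have $u_N\ge1$ and $\int u_N\le3$. By Jensen's inequality the first term lies in
$[-1/(1{-}p),-6\eta]$. The second has modulus at most $2\eta$. Since
$\tilde E(r)=o(r)$ as $r\to\infty$, Vitali's theorem gives
$\int\tilde E(u_N(t))\to\int\tilde E(u(t))$ for every $t$. The mass of $u$ is
constant, so $\calE(u(\cdot))$ is Lipschitz with
\[
\Lambda(t):=-\frac{\rm d}{{\rm d}t}\calE(u(t))\ge4\eta .
\]

\STEP{4. A change of time.} We restrict to $t\in[0,1/2]$. By the choice of the
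radii, $u(t)=1+t$ on a set of positive measure. Its mean is $2$, so $u(t)$ is not
constant and $R^*(t)>0$. As $u$ is continuous in $\rmL^1$, $R^*$ is lower
semi-continuous, and thus $\inf R^*>0$. Consequently
\[
\vartheta=\frac{\Lambda+\sqrt{\Lambda^2-4RR^*}}{2R^*}
\]
is bounded and at least $2$, and it satisfies $R/\vartheta+\vartheta R^*=\Lambda$.

We pass to the new time $\int_0^t\vartheta\dd s$ and the new flux $J/\vartheta$.
This change is bi-Lipschitz, and the last identity becomes the balance on every
subinterval. For a weak solution the two terms of $\mfD$ agree, whereas here
$\vartheta^2R^*\ge\Lambda^2/(4R^*)\ge4\eta>R$. Finally, solutions of the heat
equation are analytic in $x$ at positive times. Our $u(t)$ is not, because it is
constant on a set of positive measure without being constant.
\end{proof}

\end{document}
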